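\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Sign-changing solutions for critical logarithmic elliptic equations: low dimensions and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
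\[
-\Delta u=\lambda u+|u|^{2^*-2}u+\theta u\log u^2,\qquad u\in H_0^1(\Omega),
\]
on an arbitrary smooth bounded domain $\Omega\subset\R^N$, with $\lambda\in\R$ and $\theta>0$. For every $N\ge4$ we obtain a sign-changing solution which has exactly two nodal domains and has least energy among all sign-changing solutions. For $N\ge6$ we obtain infinitely many sign-changing solutions. Liu and Zou had found one sign-changing solution for $N\ge6$, and infinitely many in a ball. We also show that for $N=4,5$ the infimum of the energy on the sign-changing Nehari set need not be achieved.
\end{abstract}

\section{Introduction}\label{Sect1}

Let $\Omega\subset\R^N$ be a smooth bounded domain and $2^*=\frac{2N}{N-2}$. This paper concerns the equation
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=\lambda u+|u|^{2^*-2}u+\theta u\log u^2,\\
u\in H_0^1(\Omega),
\end{cases}
\end{equation}
with $\lambda\in\R$ and $\theta>0$. Its solutions are the standing waves of a Schr\"odinger equation with a critical and a logarithmic nonlinearity.

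For $\theta=0$, \eqref{eq} is the Br\'ezis--Nirenberg problem \cite{BN}. Cerami, Solimini and Struwe \cite{CSS} found a sign-changing solution for $N\ge6$ and $0<\lambda<\lambda_1(\Omega)$. For $N=4,5$ we refer to \cite{CW,RW,TYZ,HLWW} and to Remark \ref{remTYZ} below. For $N\ge7$ and $\lambda>0$, Devillanova and Solimini \cite{DS} proved that bounded sets of solutions are precompact and obtained infinitely many solutions, and Schechter and Zou \cite{SZ} obtained infinitely many sign-changing ones. For $N=6$, sign-changing solutions of bounded energy can blow up as $\lambda$ tends to a positive limit \cite{PV}.

The solutions of \eqref{eq} are the critical points of
\[
\cL(u)=\frac12\int_\Omega|\nabla u|^2-\frac\lambda2\int_\Omega u^2-\frac1{2^*}\int_\Omega|u|^{2^*}-\frac\theta2\int_\Omega u^2(\log u^2-1).
\]
With $u^+=\max\{u,0\}$, $u^-=\min\{u,0\}$ and $\cG(u)=\cL'(u)u$, put
\[
\cN=\{u\ne0:\cG(u)=0\},\qquad \cM=\{u:u^\pm\in\cN\},\qquad \cC=\inf_{\cN}\cL,\qquad \cB=\inf_{\cM}\cL,
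\]
and let $\cS$ be the best Sobolev constant. Deng, He, Pan and Zhong \cite{DHPZ} proved that $\cC$ is achieved by a positive solution when $N\ge4$; further results on positive solutions are in \cite{HP,ZH}. The work closest to ours is that of Liu and Zou \cite{LZ}. For $N\ge6$ they proved that $\cB<\cC+\frac1N\cS^{N/2}$, that $\cB$ is achieved, and that every minimizer is a solution with exactly two nodal domains. When $N\ge6$ and $\Omega$ is a ball, they also constructed infinitely many radial sign-changing solutions.

Our first result extends the existence of a solution with two nodal domains to $N=4,5$, with no restriction on the parameters or the domain.

\begin{theorem}\label{T1}
Let $N\ge4$, $\lambda\in\R$ and $\theta>0$. Then \eqref{eq} has a sign-changing solution whose energy is least among all sign-changing solutions. This energy is smaller than $\frac2N\cS^{N/2}$, and every such solution has exactly two nodal domains.
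\end{theorem}

Under the hypotheses of the main theorem of \cite{LZ}, there are in fact infinitely many sign-changing solutions, whatever the shape of $\Omega$.

\begin{theorem}\label{T2}
Let $N\ge6$, $\lambda\in\R$ and $\theta>0$. There is $c_0>0$ such that, for every integer $k\ge2$, \eqref{eq} has a sign-changing solution $u_k$ with
\[
c_0k\le\cL(u_k)\le\frac kN\cS^{N/2}.
\]
In particular, \eqref{eq} has infinitely many sign-changing solutions. Moreover, every set of solutions with bounded energy is precompact in $C^1(\overline\Omega)$.
\end{theorem}

\begin{remark}
Theorem \ref{T2} includes $N=6$, which is excluded in the results of \cite{DS,SZ} for $\theta=0$. We do not treat $N=3$, and we do not know whether there are infinitely many solutions on every domain when $N=4,5$.
\end{remark}

Theorem \ref{T1} cannot be proved by minimizing on $\cM$. Indeed, the condition $N\ge6$ in \cite{LZ} cannot be lowered as far as the attainment of $\cB$ is concerned.

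\begin{theorem}\label{T3}
Let $N\in\{4,5\}$ and let $\Omega$ be the unit ball. For every sufficiently small $\lambda>0$ there is $\theta_0>0$ such that, for $0<\theta<\theta_0$, we have $\cB=\cC+\frac1N\cS^{N/2}$ and $\cB$ is not achieved.
\end{theorem}

\begin{remark}\label{remTYZ}
For $\theta=0$, $N=4,5$ and $0<\lambda<\lambda_1(\Omega)$, it is stated in \cite{TYZ} that the level corresponding to $\cB$ is always achieved. The proof of Theorem \ref{T3} also covers $\theta=0$, and it is not compatible with that statement when $\Omega$ is a ball and $\lambda$ is small. We have not traced the origin of the discrepancy, and we use no result of \cite{TYZ}.
\end{remark}

We now describe the proofs. When $N=4,5$, a minimizing sequence for $\cB$ may lose one of its two parts in a bubble. We then use a minimax over paths that join a function with concentrated negative part to one with concentrated positive part. A path of low energy is built by means of Hersch's conformal test functions \cite{Her}. A penalization keeps both parts of the weak limit nonzero, at the price of a multiplier of known sign. A Pohozaev identity shows that this multiplier vanishes, because $\frac{N(N-2)}{2(N-1)}<2$ for $N=4,5$. This last step is related to the compactness theorem of Cheikh Ali and Premoselli \cite{CP}, which concerns linear perturbations at the lowest sign-changing blow-up level.

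For Theorem \ref{T2} we follow \cite{DS} in using subcritical approximation and a local Pohozaev identity. Our $L^\infty$ bound comes from an induction on dyadic scales and needs no decomposition into bubbles. The growth of the energies comes from the Borsuk--Ulam theorem, so no Morse index is needed.

We write $|\cdot|_t$ for the norm of $L^t(\Omega)$, and we set
\[
\|u\|=|\nabla u|_2,\qquad p=2^*-1,\qquad s=\tfrac1N\cS^{N/2}.
\]
Functions in $H^1_0(\Omega)$ are extended by zero, $\nu$ is the outer unit normal, and $c,C$ are positive constants that may change. From now on $N\ge4$.

Section \ref{Sect2} contains the energy estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{Sect3}, \ref{Sect4} and \ref{Sect5}.

\section{Energy estimates}\label{Sect2}

Fix $q_0\in(2,2^*)$. For $q\in[q_0,2^*]$ let
\[
g(t)=\lambda t+\theta t\log t^2,\qquad f_q(t)=|t|^{q-2}t+g(t),\qquad F_q(t)=\int_0^tf_q.
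\]
The functional $\cL_q(u)=\frac12\|u\|^2-\int_\Omega F_q(u)$ is even and of class $C^1$. We define $\cG_q$ and $\cN_q$ as before, and we drop the index when $q=2^*$. Since $f_q(t)t<0$ for small $t\neq0$, there is $\Lambda$, independent of $q$, such that
\begin{equation}\label{Lam}
f_q(t)t\le\Lambda\min\{|t|^q,|t|^{2^*}\}.
\end{equation}
We shall often use the relations
\begin{equation}\label{P}
\cL_q(u)-\tfrac12\cG_q(u)=\cP_q(u):=\Big(\frac12-\frac1q\Big)|u|_q^q+\frac\theta2|u|_2^2
\end{equation}
and
\begin{equation}\label{H}
NF_q(t)-\tfrac{N-2}2f_q(t)t\ge H(t):=\big(\lambda-\tfrac{N\theta}2\big)t^2+\theta t^2\log t^2,
\end{equation}
with equality in \eqref{H} when $q=2^*$.

For $u\ne0$, the function $t^{-2}\cG_q(tu)$ decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. Hence the ray through $u$ meets $\cN_q$ at exactly one point. This point depends continuously on $u$ and maximizes $\cL_q$ on the ray. We put $\cE(u)=\max_{t>0}\cL(tu)$.

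\begin{lemma}\label{Lsmall}
Consider functions $z\ne0$ with $\cG_q(z)\le0$.
\begin{enumerate}
\item[(a)] They satisfy $|z|_{2^*}\ge c$ and $\|z\|>r_0$, with $c,r_0>0$ independent of $q$.
\item[(b)] If $q=2^*$ and $|z_n|_2\to0$, then $\liminf|z_n|_{2^*}^{2^*}\ge\cS^{N/2}$.
\item[(c)] If $q<2^*$ and $|z|_q\le R$, then $|z|_2\ge c(q,R)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Lam}, $\cS|z|_{2^*}^2\le\|z\|^2\le\Lambda\min\{|z|_q^q,|z|_{2^*}^{2^*}\}$. This gives (a), and it gives (c) by interpolation between $L^2$ and $L^{2^*}$. For every $\e>0$ we also have $\cS|z|_{2^*}^2\le(1+\e)|z|_{2^*}^{2^*}+C_\e|z|_2^2$, which together with (a) gives (b).
\end{proof}

In particular $\cC>0$. Also, the continuous function
\[
\Theta_q(z)=\max\{\cG_q(z),\,r_0-\|z\|\}
\]
is positive at $0$ and has the sign of $\cG_q$ elsewhere, so its zero set is $\cN_q$.

\begin{lemma}[\cite{DHPZ}]\label{Ltest}
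For every ball $B\subset\Omega$ there is $\psi\in H_0^1(B)\setminus\{0\}$, $\psi\ge0$, with $\cE(\psi)<s$.
\end{lemma}

This is the estimate of the mountain pass level in \cite{DHPZ}, valid for $N\ge4$, $\lambda\in\R$ and $\theta>0$, applied on $B$. The function $\psi$ is a truncated Aubin--Talenti bubble, with a small truncation radius when $N=4$. Using two disjoint balls we obtain
\begin{equation}\label{D}
0<\cC\le\cD:=\inf_{u\in\cM}\max\{\cL(u^+),\cL(u^-)\}<s.
\end{equation}

The main estimate of this section says that a function of energy below $s$ can be concentrated inside its own support, while its energy exceeds $s$ by as little as we wish.

\begin{proposition}\label{Ppath}
Let $v\in\cN$, $v\ge0$, $\cL(v)<s<s'$ and $\e>0$. There is a continuous path $w:[0,1]\to\cN$ such that $w(0)=v$, $|w(1)|_2<\e$, and for all $t$
\[
w(t)\ge0,\qquad w(t)=0\ \text{ a.e. on }\{v=0\},\qquad\cL(w(t))<s'.
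\]
\end{proposition}

\begin{proof}
Let $Z$ be the path component of $v$ in the cone
\[
\{w\in H^1_0(\Omega)\setminus\{0\}:\ w\ge0,\ w=0\text{ a.e. on }\{v=0\},\ \cE(w)<s'\}.
\]
Paths in $Z$ can be projected radially onto $\cN$. So, arguing by contradiction, we may assume that $|w|_2\ge\e$ on $Z\cap\cN$.

For $\mu\ge0$ let $\cL^\mu=\cL+\frac\mu2|\cdot|_2^2$, define $\cG^\mu$ and $\cE^\mu$ accordingly, and put $m(\mu)=\inf_Z\cE^\mu$. Identity \eqref{P} holds for $\cL^\mu$ and gives
\[
\Big(1-\frac{\mu'-\mu}\theta\Big)\cE^{\mu'}\le\cE^\mu\le\cE^{\mu'}\qquad\text{for }\mu<\mu'.
\]
Thus $m$ is continuous. Since $m(0)<s$ and $m(\mu)\ge\mu\e^2/2$, we can fix $\mu$ with $s<m(\mu)<s'$. Take $w_n\in Z$ with $\cG^\mu(w_n)=0$ and $\cL^\mu(w_n)\to m(\mu)$. Then $\|w_n\|\le C$ and $|w_n|_{2^*}\ge c$.

Let $\omega_n=(2^*-2)w_n^{2^*}+2\theta w_n^2$. By Hersch's centering lemma \cite{Her,LY}, we can compose the inverse stereographic projection with a conformal map of the unit sphere $\mathbb S^N$ to get $\phi_n=(\phi_n^1,\dots,\phi_n^{N+1}):\R^N\to\mathbb S^N$ with $\int\omega_n\phi_n=0$. By conformality,
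\begin{equation}\label{conf}
\Big(\int_{\R^N}|\nabla\phi_n|^N\Big)^{2/N}=N|\mathbb S^N|^{2/N}=(2^*-2)\cS .
\end{equation}
For smooth $\psi$ with $|\psi|_\infty\le\frac12$, Taylor's formula gives, uniformly in $n$,
\begin{equation}\label{tay}
\begin{aligned}
\cL^\mu(w_n(1+\psi))={}&\cL^\mu(w_n)+(\cL^\mu)'(w_n)\big(w_n\psi+\tfrac12w_n\psi^2\big)\\
&+\frac12\int_\Omega\big(w_n^2|\nabla\psi|^2-\omega_n\psi^2\big)+O(|\psi|_\infty^3).
\end{aligned}
\end{equation}
By \eqref{conf}, the numbers
\[
\alpha_n^i=(\cL^\mu)'(w_n)(w_n\phi_n^i),\qquad
\beta_n^i=(\cL^\mu)'(w_n)\big(w_n(\phi_n^i)^2\big)+\int_\Omega\big(w_n^2|\nabla\phi_n^i|^2-\omega_n(\phi_n^i)^2\big)
\]
are bounded.

Let $t$ be small, with its sign chosen so that $t\alpha_n^i\le0$. We have $\cG^\mu(w_n(1+t\phi_n^i))=O(t)$ and $|w_n|_{2^*}\ge c$. Hence the maximum that defines $\cE^\mu(w_n(1+t\phi_n^i))$ is reached at a factor $1+\tau$ with $\tau=O(t)$. Apply \eqref{tay} with $\psi=\tau+(1+\tau)t\phi_n^i$. Since $\cG^\mu(w_n)=0$ and $\int\omega_n\phi_n^i=0$, we get
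\[
\cE^\mu(w_n(1+t\phi_n^i))\le\cL^\mu(w_n)+\tfrac12\beta_n^it^2+C|t|^3 .
\]
For large $n$ the right side is less than $s'$, for all such $t$ in an interval of fixed length. So $w_n(1+t\phi_n^i)\in Z$, and the left side is at least $m(\mu)$. Letting $n\to\infty$ and then $|t|\to0$ gives $\liminf\beta_n^i\ge0$.

Since $|\phi_n|=1$, we have $\sum_i\beta_n^i=\int w_n^2|\nabla\phi_n|^2-\int\omega_n$. Along a subsequence let $A=\lim|w_n|_{2^*}^{2^*}$ and $B=\lim\theta|w_n|_2^2$. By \eqref{conf} and the inequalities of H\"older and Young,
\[
A+\frac{N-2}2B\le\cS A^{\frac{N-2}N}\le2s+\frac{N-2}NA .
\]
As $N\ge4$, this gives $m(\mu)=\frac AN+\frac B2\le s$, a contradiction.
\end{proof}

We also record a local estimate of Br\'ezis--Kato type \cite{BK}.

\begin{lemma}\label{Lreg}
Let $0\le z\in H^1(B_{2r})\cap L^\infty(B_{2r})$ satisfy $-\Delta z\le Wz$ in $B_{2r}$, where
\[
0\le W\le\Lambda z^{2^*-2},\qquad\|W\|_{L^{N/2}(B_{2r})}\le\cS-\delta,\qquad\|z\|_{L^{2^*}(B_{2r})}\le M
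\]
and $\delta>0$. Then $\sup_{B_r}z\le Cr^{-N}\int_{B_{2r}}z$, with $C=C(N,\Lambda,\delta,M)$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Test with $\zeta^2z^{2a-1}$, where $\zeta$ is a cut-off function and $a>1$. We have $\int W(\zeta z^a)^2\le(1-\delta/\cS)\int|\nabla(\zeta z^a)|^2$. If $a$ is close to $1$ this term can be absorbed, and $\int|\nabla(\zeta z^a)|^2\le C\int_{B_2}z^{2a}\le C$. Hence $W$ is bounded in $L^{aN/2}(B_{3/2})$. The local maximum principle for subsolutions \cite[Theorem 4.1]{HL} now gives the result.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Sect3}

We work with the auxiliary problem
\begin{equation}\label{pen}
-\Delta u=f_q(u)-\mu_+u^+-\mu_-u^-,\qquad u\in H_0^1(\Omega),\quad\mu_\pm\ge0 .
\end{equation}
Its solutions belong to $C^2(\overline\Omega)$, by \cite{BK} and Schauder theory, and they satisfy $\cG_q(u^\pm)\le0$. By Kato's inequality and \eqref{Lam},
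\begin{equation}\label{kato}
-\Delta|u^\pm|+\mu_\pm|u^\pm|\le f_q(|u^\pm|)\le\Lambda|u^\pm|^p\qquad\text{weakly in }\R^N .
\end{equation}

Given $E>0$ and $\eta\in(0,1)$, choose $\eta'\in(0,\eta)$ and a nondecreasing $\chi\in C^1([0,\infty))$ with
\[
\chi=-E\ \text{ on }[0,\eta'],\qquad\chi=0\ \text{ on }[\eta,\infty),\qquad t\chi'(t)\le\eta .
\]
This is possible because $\int_0^\eta dt/t=\infty$. Define the even $C^1$ functional
\[
\cJ(u)=\cL_q(u)+\chi(|u^+|_2^2)+\chi(|u^-|_2^2).
\]
By a \emph{deformation} we mean an odd continuous map $\sigma$ of $H_0^1(\Omega)$ into itself such that $\cL_q\circ\sigma\le\cL_q$ and $\sigma=\mathrm{id}$ on $\{\cJ\le0\}$. A composition of deformations is a deformation.

\begin{proposition}\label{Pmm}
Let $Q\subset\{\cL_q\le E\}$ be compact and let $b>0$. Assume that for every deformation $\sigma$, the set $\sigma(Q)$ contains a function $u$ with $\cL_q(u)\ge b$ and $|u^\pm|_2^2\ge\eta$. Then \eqref{pen} has a solution $(u,\mu_+,\mu_-)$ such that
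\[
u^\pm\ne0,\qquad\cP_q(u)\le E+2\eta,
\]
and, for each sign, $\mu_\pm=0$ if $|u^\pm|_2^2\ge\eta$. If $q<2^*$, then also $\cP_q(u)\ge b$.
\end{proposition}

\begin{proof}
The value $c_*=\inf_\sigma\max_{\sigma(Q)}\cJ$ lies in $[b,E]$. Let $Y(u)$ be the element of least norm in the segment that joins $\nabla\cL_q(u)$ to $\nabla\cJ(u)$. Its scalar product with either endpoint is at least $\|Y(u)\|^2$. We claim that there is a sequence with
\begin{equation}\label{PS}
\cJ(u_n)\to c_*,\qquad\limsup\cL_q(u_n)\le E,\qquad Y(u_n)\to0 .
\end{equation}
If not, there is $\kappa\in(0,c_*/2)$ such that $\|Y\|\ge2\kappa$ on $O=\{|\cJ-c_*|<2\kappa,\ \cL_q<E+\kappa\}$. A partition of unity gives an odd locally Lipschitz field $V$ on $O$ with
\[
\|V\|\le1,\qquad \cL_q'(u)V(u)\ge\kappa,\qquad\cJ'(u)V(u)\ge\kappa .
\]
Multiply $-V$ by an even locally Lipschitz cut-off function that is supported in $O$ and equals $1$ on $\{|\cJ-c_*|\le\kappa,\ \cL_q\le E\}$. The flow of this field at time $2$ is a deformation. It maps $\{\cJ\le c_*+\kappa,\ \cL_q\le E\}$ into $\{\cJ\le c_*-\kappa\}$, which contradicts the definition of $c_*$. This proves \eqref{PS}.

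Thus $\cL_q'(u_n)+\mu_{n,+}u_n^++\mu_{n,-}u_n^-\to0$ in $H^{-1}(\Omega)$, where $\mu_{n,\pm}=2t_n\chi'(|u_n^\pm|_2^2)$ and $t_n\in[0,1]$. Testing with $u_n$ and using \eqref{Lam} and \eqref{P}, we find
\[
\|u_n\|^2\le\Lambda|u_n|_q^q+o(\|u_n\|),\qquad
-o(\|u_n\|)\le\cP_q(u_n)-\cL_q(u_n)\le2\eta+o(\|u_n\|).
\]
So $(u_n)$ is bounded. Since $c_*>0$, \eqref{PS} forces $|u_n^\pm|_2^2\ge\eta'$ for large $n$. Along a subsequence, $\mu_{n,\pm}\to\mu_\pm$ and $u_n\to u$ weakly in $H_0^1(\Omega)$ and strongly in $L^2(\Omega)$. The limit has the required properties. If $q<2^*$, then $\cP_q(u)=\lim\cP_q(u_n)\ge\lim\cJ(u_n)\ge b$.
\end{proof}

The next result will remove the multipliers.

\begin{proposition}\label{Pkey}
Let $N\in\{4,5\}$ and $\delta>0$. Suppose that $u_n$ solves \eqref{pen} with $q=2^*$, $\mu_+=0$ and $\mu_-=\mu_n\ge0$. Suppose also that $u_n^\pm\ne0$ and $|u_n|_{2^*}^{2^*}\le2\cS^{N/2}-\delta$. Then $\liminf|u_n^-|_2>0$.
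\end{proposition}

\begin{proof}
Suppose that $v_n=-u_n^-\to0$ in $L^2(\Omega)$. We pass to subsequences freely and mostly omit the index $n$. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$. By \eqref{Lam}, $\|u\|^2+\mu|v|_2^2\le C$. The function $W(t)=(f(t)/t)^+$, with $W(0)=0$, satisfies
\begin{equation}\label{W}
W(t)\le\Lambda t^{2^*-2},\qquad W(t)\le t^{2^*-2}+Ct^{2/N}\qquad(t\ge0).
\end{equation}

\medskip
{\bf Step 1.} {\it The positive part.}
Lemma \ref{Lsmall}(b) gives $|u^+|_{2^*}^{2^*}\le\cS^{N/2}-\delta/2$. Since $(u^+)^{2/N}$ is bounded in $L^N$, \eqref{W} shows that Lemma \ref{Lreg} applies to $u^+$ on all balls of a fixed small radius. Hence $|u^+|_\infty\le C$.

Integrating \eqref{kato} gives $\mu|v|_1\le\Lambda|v|_p^p\to0$. So the weak limit $u_0\ge0$ of $u_n$ solves \eqref{eq}. Moreover $u^+\to u_0$ in every $L^t$ with $t<\infty$, and $u_0\ne0$ by Lemma \ref{Lsmall}(a).

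We have $\Delta u_0\le\beta(u_0)$, where $\beta(t)=Ct(1+|\log t|)$ is nondecreasing and $\int_0^1(t\beta(t))^{-1/2}dt=\infty$. Under this condition the strong maximum principle and Hopf's lemma hold \cite{V}. Thus $u_0\ge c\,d(x)$.

Let $w\in H_0^1(\Omega)$ solve $-\Delta w=f(u^+)$. Then $w\to u_0$ in $C^1(\overline\Omega)$, and so
\begin{equation}\label{w}
c\,d(x)\le w(x)\le C\,d(x),\qquad|\nabla w|\le C .
\end{equation}

\medskip
{\bf Step 2.} {\it The negative part.}
By Lemma \ref{Lsmall}(a), $\max v=v(x_n)\to\infty$. Define $\e,m,L,d,\ell,U$ by
\[
m=\e^{\frac{N-2}2}=\frac1{v(x_n)},\quad L=|\log\e|,\quad d=d(x_n),\quad\ell=|x-x_n|,\quad U=m(\e+\ell)^{2-N}.
\]
The equation at $x_n$ gives $\mu\e^2\le\Lambda$, so we may assume that $\mu\e^2\to\bar\mu$. The functions $-m\,u(x_n+\e y)$ and their Laplacians are bounded. They converge locally uniformly to a solution $V\ge0$ of
\[
-\Delta V+\bar\mu V=V^p,\qquad V(0)=1,\qquad\int\big(|\nabla V|^2+V^{2^*}+\bar\mu V^2\big)<\infty,
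\]
either in $\R^N$, or in a half-space with zero boundary values. In a half-space, multiplying by the derivative of $V$ in the normal direction gives $\nabla V=0$ on the boundary \cite{EL}, which contradicts Hopf's lemma. Hence $d/\e\to\infty$. Pohozaev's identity in $\R^N$ gives $\bar\mu=0$. By \cite{CGS}, $V$ is an Aubin--Talenti bubble, and $\int V^{2^*}=\cS^{N/2}$. It follows that
\begin{equation}\label{low}
\int_{\{\ell<\e\}}v^p\ge cm,\qquad|v|_2^2\ge c\e^2,\qquad\e^{N/2}=o(|v|_2^2).
\end{equation}
For $N=4$, the last relation uses $V\notin L^2(\R^4)$.

As in \cite{Han}, we now use the Kelvin transform. Let $\tilde v(y)=m\,v(x_n+\e y)$. Fix $R$ such that $\int_{|y|>R}\tilde v^{2^*}\le\cS^{N/2}-\delta/2$ for large $n$. By \eqref{W} and $|v|_2\to0$, the $L^{N/2}$ norm of $W(v)$ on $\{\ell>R\e\}$ is at most $\cS-\delta'$ for some $\delta'>0$. The hypotheses of Lemma \ref{Lreg} are invariant under dilations and under the Kelvin transform. So the lemma applies in $B_{1/R}$ to $|y|^{2-N}\tilde v(y/|y|^2)$, which vanishes near the origin. Together with $\tilde v\le1$, this gives
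\begin{equation}\label{vU}
v\le CU\qquad\text{in }\Omega .
\end{equation}

\medskip
{\bf Step 3.} {\it The set $D=\{v>0\}$ is small.}
Put $z=w-u$. Then
\[
-\Delta z=\rho:=f(v)-\mu v\le CU^p,\qquad z=w+v\ \text{ in }D,\qquad\rho=0\ \text{ outside }D .
\]
The function $z$ is harmonic where it is negative, so $z\ge0$. The Green function of $\Omega$ is bounded by $C|x-y|^{2-N}$ and by $Cd(x)|x-y|^{1-N}$, see \cite{GW}. Also $\int|x-y|^{-a}U^p(y)\,dy\le Cm(\e+\ell)^{-a}$ for $0<a<N$. Therefore
\begin{equation}\label{z}
z\le Cm\ell^{2-N},\quad z\le Cm\,d(x)\ell^{1-N}\quad\text{in }\Omega,\qquad|\nabla z|\le Cm\ell^{1-N}\quad\text{on }\partial\Omega .
\end{equation}
In $D$ we have $z\ge w\ge c\,d(x)$. By \eqref{z}, both $d(x)$ and $\ell$ are at most $Cm\ell^{2-N}$ there, and hence so is $d+\ell$. Thus $D\subset\{\ell\le\ell_0\}$, where $\ell_0$ is defined by $(d+\ell_0)\ell_0^{N-2}=Cm$. Since $\ell_0\ge c\sqrt\e$,
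\begin{equation}\label{DU}
\int_DU\,(d+\ell)\le Cm\ell_0^2(d+\ell_0)=Cm^2\ell_0^{4-N}\le C\e^{N/2}.
\end{equation}
The function $t(1+|\log t|)$ is increasing and $|\log U|\le CL$ in $\Omega$. So \eqref{vU} also gives
\begin{equation}\label{rho}
|\rho-v^p|\le C(L+\mu)U\,\mathbf 1_D .
\end{equation}

\medskip
{\bf Step 4.} {\it A Pohozaev identity.}
Let $X=x-x_n$ and $\psi=X\cdot\nabla w+\frac{N-2}2w$. Rellich's identity for $z$ reads
\[
\int_\Omega\rho\Big(X\cdot\nabla z+\frac{N-2}2z\Big)=-\frac12\int_{\partial\Omega}|\nabla z|^2X\cdot\nu .
\]
Substitute $z=w+v$ in $D$ and integrate the terms in $v$ by parts. With $H$ as in \eqref{H}, this gives
\begin{equation}\label{poh}
\int_\Omega H(v)=\mu|v|_2^2+\int_\Omega\rho\psi+\frac12\int_{\partial\Omega}|\nabla z|^2X\cdot\nu .
\end{equation}
The left side is at most $CL\int_\Omega U^2\le C\e^2L^2$. By \eqref{w}, $\psi\ge cd-C\ell$ and $|\psi|\le C(d+\ell)$. Since $\int U^p\ell\le C\e^{N/2}$, we obtain from \eqref{low}, \eqref{DU} and \eqref{rho} that
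\[
\int_\Omega\rho\psi\ge cmd-C(L+\mu)\e^{N/2}\ge cmd-C\e^2L-\tfrac12\mu|v|_2^2 .
\]
The uniform exterior ball condition gives $X\cdot\nu\ge d-C\ell^2$ on $\partial\Omega$. Moreover $\int_{\partial\Omega}\ell^{-a}\le Cd^{N-1-a}$ for $a>N-1$, so \eqref{z} gives $\int_{\partial\Omega}|\nabla z|^2\ell^2\le Cm^2d^{3-N}$. Hence \eqref{poh} implies
\begin{equation}\label{star}
md+\mu\e^2+d\int_{\partial\Omega}|\nabla z|^2\le C\e^2L^2+Cm^2d^{3-N}.
\end{equation}
Since $m\ge\e^{3/2}$, this is impossible for large $n$ if $d\ge1/L$. Therefore $d<1/L$.

\medskip
{\bf Step 5.} {\it Conclusion.}
We claim that
\begin{equation}\label{flux}
\mu\e^2+d\int_{\partial\Omega}|\nabla z|^2\ge c\,m^2d^{2-N}.
\end{equation}
If $\mu d^2\ge c$, this follows from $(\e/d)^2\ge(\e/d)^{N-2}=m^2d^{2-N}$. So we may assume that $\mu d^2\to0$.

Let $\nu_0$ be the normal at the boundary point nearest to $x_n$. Put $x^*=x_n+2d\nu_0$ and $h(x)=|x-x^*|^{-N}(x^*-x)\cdot\nu_0$. For large $n$ the ball $B_d(x^*)$ does not meet $\Omega$. Hence $h$ is harmonic in $\Omega$, $|h|\le C(d+\ell)^{1-N}$ in $\overline\Omega$, and $h\ge cd^{1-N}$ on $\{\ell<d\}$. We have $\int_{\{\ell>d\}}U^p=o(m)$ and $\int_\Omega U|h|\le Cmd^{3-N}$. By \eqref{low} and \eqref{rho},
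\[
-\int_{\partial\Omega}h\,\partial_\nu z=\int_\Omega\rho h\ge md^{1-N}\big(c-o(1)-C(L+\mu)d^2\big)\ge\frac c2\,md^{1-N}.
\]
As $\int_{\partial\Omega}h^2\le Cd^{1-N}$, the Cauchy--Schwarz inequality gives \eqref{flux}.

Since $d\to0$, \eqref{flux} absorbs the last term of \eqref{star}. We arrive at
\[
\e^{\frac{N(N-2)}{2(N-1)}}=(md)^{\frac{N-2}{N-1}}\big(m^2d^{2-N}\big)^{\frac1{N-1}}\le md+m^2d^{2-N}\le C\e^2L^2 .
\]
The exponent on the left is $\frac43$ for $N=4$ and $\frac{15}8$ for $N=5$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Every sign-changing solution lies in $\cM$. So for $N\ge6$ the theorem follows from \eqref{D} and the result of \cite{LZ} quoted in Section \ref{Sect1}. Let $N\in\{4,5\}$ and $q=2^*$, and put
\[
E_*=\begin{cases}\cB&\text{if }\cB<\cC+s,\\ \cD+s&\text{if }\cB\ge\cC+s.\end{cases}
\]
By \eqref{D}, $E_*<2s$. We first check the hypothesis of Proposition \ref{Pmm}, with $b=2\cC$, for $E$ slightly larger than $E_*$ and for all small $\eta$.

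For $w\in\cN$ we have
\[
\cL(tw)=\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)|w|_{2^*}^{2^*}+\frac\theta2t^2(1-\log t^2)|w|_2^2 .
\]
Given $E$ and $\eta$, we can therefore choose $0<a_0<1<R$ such that
\begin{equation}\label{aR}
|a_0w|_2^2\le\eta',\qquad\cL(Rw)\le-E\qquad\text{for all }w\in\cN\text{ with }\cL(w)\le E .
\end{equation}

\medskip
{\bf Case 1:} $\cB<E<\cC+s$.

Take $v\in\cM$ with $\cL(v)<E$, and let $Q=\{a_1v^++a_2v^-:a_1,a_2\in[a_0,R]\}$. Then $\cL\le E$ on $Q$. By \eqref{aR}, $\cJ\le0$ on the boundary of the square, so this boundary is fixed by every deformation $\sigma$. Miranda's theorem, applied to $(\Theta(u^+),\Theta(u^-))$, gives $u\in\sigma(Q)\cap\cM$. Both parts of $u$ have energy at most $E-\cC<s$. By Lemma \ref{Lsmall}(b) and \eqref{P}, $|u^\pm|_2^2\ge\eta$ if $\eta$ is small in terms of $E$.

\medskip
{\bf Case 2:} $\cB\ge\cC+s$ and $\cD+s<E<2s$.

Take $v\in\cM$ and $s'>s$ with $\cL(v^\pm)+s'<E$. Proposition \ref{Ppath} gives paths $w_1,w_2:[-1,1]\to\cN$ of nonnegative functions, of energy less than $s'$, such that $w_1(t)w_2(t)=0$ and
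\begin{align*}
w_1(t)&=v^+\ \text{ for }t\le0,& R|w_1(1)|_2&<\min\{\sqrt{\eta'},\,a_0|v^-|_2\},\\
w_2(t)&=-v^-\ \text{ for }t\ge0,& R|w_2(-1)|_2&<\min\{\sqrt{\eta'},\,a_0|v^+|_2\}.
\end{align*}
Let
\[
Q=\{a_1w_1(t)-a_2w_2(t):(a_1,a_2,t)\in[a_0,R]^2\times[-1,1]\}.
\]
Then $\cL\le E$ on $Q$, and $\cJ\le0$ on the boundary of the box. Each component of
\[
\big(\Theta(u^+),\ \Theta(u^-),\ |u^+|_2-|u^-|_2\big)
\]
has opposite signs on the corresponding pair of faces. By Miranda's theorem, every $\sigma(Q)$ contains some $u\in\cM$ with $|u^+|_2=|u^-|_2$. One of the two parts has energy at most $E/2<s$. As in Case 1, $|u^\pm|_2^2\ge\eta$ if $\eta$ is small in terms of $E$.

\medskip
In either case, apply Proposition \ref{Pmm} with $\eta=\eta_n\to0$. We get solutions $u_n$ of \eqref{pen} with $u_n^\pm\ne0$ and $|u_n|_{2^*}^{2^*}\le N(E+2\eta_n)\le2\cS^{N/2}-\delta$, for some $\delta>0$.

Suppose that $\mu_{n,-}>0$ along a subsequence. Then $|u_n^-|_2\to0$. By Lemma \ref{Lsmall}(b), $|u_n^+|_2$ stays away from zero, so $\mu_{n,+}=0$ for large $n$. This contradicts Proposition \ref{Pkey}. The same argument applies to $-u_n$. Hence, for large $n$, $u_n$ is a sign-changing solution of \eqref{eq} with $\cL(u_n)\le E+2\eta_n$.

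It follows that the infimum $\cB_*$ of $\cL$ over the sign-changing solutions satisfies $\cB_*\le E_*<2s$. A minimizing sequence of such solutions is bounded in $H_0^1(\Omega)$. By Proposition \ref{Pkey} with $\mu_n=0$, its weak limit is a sign-changing solution. By \eqref{P} and Fatou's lemma, this solution achieves $\cB_*$.

Finally we count nodal domains, adapting the argument of \cite{CCN}. Suppose that a solution $u$ has three nodal domains $D_1,D_2,D_3$. The functions $|u|\mathbf 1_{D_i}$ belong to $\cN$; let their energies be $e_1\le e_2\le e_3$. Since $|u|\mathbf 1_{D_1}-|u|\mathbf 1_{D_2}\in\cM$, we have $e_1+e_2\ge\cB$ and $e_3\ge e_2\ge\cD$. By \eqref{P}, $\cL(u)\ge\cB+\cD$, and this exceeds $E_*$ in both cases. So a sign-changing solution of energy $\cB_*$ has exactly two nodal domains.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{Sect4}

In this section $N\ge6$, that is, $p\le2$. Since $H(t)/t^2\to\infty$ as $|t|\to\infty$, for every $\tau>0$ there is $C_\tau$ such that
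\begin{equation}\label{tau}
|t|^p\le\tau H(t)+C_\tau\qquad\text{for all }t\in\R .
\end{equation}
The restriction on the dimension is used only through \eqref{tau}.

\begin{proposition}\label{Pcomp}
Let $q_n\in[q_0,2^*]$, and let $(u_n)$ be a bounded sequence in $H_0^1(\Omega)$ with $-\Delta u_n=f_{q_n}(u_n)$. Then a subsequence converges in $C^1(\overline\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $q_n\to q$ and that $u_n\to u_0$ weakly in $H^1_0(\Omega)$ and strongly in $L^1(\Omega)$. The limit solves $-\Delta u_0=f_q(u_0)$, so it is bounded. By elliptic estimates it suffices to prove that
\[
|u_n|_\infty\le A:=|u_0|_\infty+2\qquad\text{for large }n.
\]
Fix $x\in\Omega$ and write $u=u_n$. Put $r_j=2^{-j}$, $B^j=B_{r_j}(x)$, and
\[
a_j=\frac1{|B^j|}\int_{B^j}|u|,\qquad b_j=r_j^{2-N}\int_{B^j}|u|^p .
\]
The constants below do not depend on $n$, $x$ or the indices. Since $-\Delta|u|\le\Lambda|u|^p$ in $\R^N$, the derivative in $r$ of the mean of $|u|$ over $B_r(x)$ is at least $-Cr^{1-N}\int_{B_r(x)}|u|^p$. Therefore
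\begin{equation}\label{ab}
a_{j+1}\le a_j+Cb_j .
\end{equation}

Call $j$ \emph{good} if $\Lambda\big(\int_{B^{j-1}\setminus B^{j+2}}|u|^{2^*}\big)^{2/N}\le\cS/2$. The number of indices that are not good is bounded by a fixed integer $K$. By Lemma \ref{Lreg},
\begin{equation}\label{good}
|u|\le Ca_{j-1}\quad\text{on }B^j\setminus B^{j+1}\qquad\text{if $j$ is good.}
\end{equation}

Let $j_0$ be large; it is chosen below, independently of $n$ and $x$. By the convergence in $L^1$, for large $n$ and all $x$ we have $a_i\le A-1$ for $j_0-K-2\le i\le j_0$. Assume inductively that $J\ge j_0$ and that $a_i\le A$ for $j_0-K-2\le i\le J$.

\medskip
{\bf Step 1.} {\it For $j_0\le j\le J+1$ we have $b_j\le\beta:=C\tau+C_\tau r_{j_0}^2$.}

Choose a good index $i$ with $j-K-1\le i\le j-1$. By \eqref{good}, $|u|\le C$ on $B^i\setminus B^{i+1}$. Let $\zeta$ be a cut-off function that equals $1$ on $B_{5r_i/8}(x)$, is supported in $B_{7r_i/8}(x)$, and satisfies $|\nabla\zeta|\le C/r_i$. Caccioppoli's inequality gives
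\[
\int_{\operatorname{supp}\nabla\zeta}|\nabla u|^2\le Cr_i^{N-2}.
\]
If $B^i\subset\Omega$, put $y_0=x$. Otherwise, as in \cite{DS}, take $\bar y\in B^i\cap\partial\Omega$ and put $y_0=\bar y+r_i\nu(\bar y)$. For $j_0$ large, the field $X(y)=y-y_0$ satisfies $X\cdot\nu\le Cr_i^2-r_i/2\le0$ on $B^i\cap\partial\Omega$.

Multiply the equation by $\zeta\,(X\cdot\nabla u+\frac{N-2}2u)$, integrate by parts, and use \eqref{H}. This gives
\begin{align*}
\int_\Omega\zeta H(u)&\le\frac12\int_{\partial\Omega}\zeta|\nabla u|^2X\cdot\nu+C\int_\Omega|\nabla\zeta|\Big(|X|\big(|\nabla u|^2+|F_{q_n}(u)|\big)+|u||\nabla u|\Big)\\
&\le Cr_i^{N-2}.
\end{align*}
By \eqref{tau}, $\int_{B^j}|u|^p\le C\tau r_i^{N-2}+C_\tau r_i^N$. Since $r_i\le2^{K+1}r_j$, the claim follows.

\medskip
{\bf Step 2.} {\it We have $a_{J+1}\le A$.}

If $j\in[j_0,J]$ is good, \eqref{good} gives
\[
b_j=2^{2-N}b_{j+1}+r_j^{2-N}\int_{B^j\setminus B^{j+1}}|u|^p\le\tfrac12b_{j+1}+Cr_j^2 .
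\]
For the remaining indices we use Step 1. Thus $\Sigma=\sum_{j=j_0}^Jb_j$ satisfies
\[
\Sigma\le\tfrac12(\Sigma+\beta)+K\beta+Cr_{j_0}^2 .
\]
By \eqref{ab}, $a_{J+1}\le A-1+C\tau+C_\tau r_{j_0}^2$. We choose first $\tau$ and then $j_0$ so that the right side is at most $A$.

By induction $a_j\le A$ for all $j\ge j_0$. Hence $|u(x)|=\lim a_j\le A$.
\end{proof}

The next lemma gives the lower bound on the energies. It combines a refined Sobolev inequality in the spirit of \cite{GMO} with the thresholding used in nonlinear approximation \cite{DKLT}.

\begin{lemma}\label{Lwidth}
There is $c_0>0$ with the following property. For every $k\ge2$ there is an odd continuous map $T:H_0^1(\Omega)\to\R^{k-2}$ such that $\cL_q(u)\ge c_0k$ whenever $q\in[q_0,2^*]$, $u\in\cN_q$ and $T(u)=0$.
\end{lemma}

\begin{proof}
For a dyadic cube $I\subset\R^N$ of side $l$, let $\hat I$ be its parent and let $u_I$ be the mean of $u$ over $I$. Put $c_I(u)=l^{\frac{N-2}2}(u_I-u_{\hat I})$. By Poincar\'e's inequality,
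\begin{equation}\label{cI}
|c_I(u)|\le Cl^{-N/2}\int_{\hat I}|\nabla u|\le C\|u\| .
\end{equation}
Let $\kappa=\sup_I|c_I(u)|$, and let $M$ be the Hardy--Littlewood maximal function of $|\nabla u|$. For a.e.\ $x$ we have $u(x)=\sum_{I\ni x}(u_I-u_{\hat I})$. Therefore
\[
|u(x)|\le C\sum_{l\in2^{\mathbb Z}}\min\big\{\kappa l^{-\frac{N-2}2},\,lM(x)\big\}\le C\kappa^{\frac2N}M(x)^{\frac{N-2}N},
\]
and so $|u|_{2^*}^{2^*}\le C\kappa^{2^*-2}\|u\|^2$. On $\cN_q$ we have $\|u\|^2\le\Lambda|u|_{2^*}^{2^*}$. Hence $\kappa\ge2\kappa_0$ on $\cN_q$, for a fixed $\kappa_0>0$.

For any $u\in H_0^1(\Omega)$, let $n(u)$ be the number of cubes with $|c_I(u)|>\kappa_0$. By \eqref{cI}, each such cube satisfies
\[
1\le Cl^{-N/2}\int_{\hat I\cap\{|\nabla u|>c\,l^{-N/2}\}}|\nabla u|
\]
for a small fixed $c$. Summing over the cubes and then summing a geometric series in $l$, we get $n(u)\le C\|u\|^2$.

Choose distinct numbers $t_I\in(0,1)$ and define
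\[
T_i(u)=\sum_It_I^{\,i}\operatorname{sgn}(c_I(u))\big(|c_I(u)|-\kappa_0\big)^+,\qquad1\le i\le k-2 .
\]
The map $T$ is odd. It is locally Lipschitz, by \eqref{cI} and the bound on $n(u)$. Let $u\in\cN_q$ and $T(u)=0$. Then $n(u)\ge1$, and the invertibility of Vandermonde matrices forces $n(u)\ge k-1$. By \eqref{Lam} and \eqref{P}, $\cL_q(u)\ge c\|u\|^2\ge c_0k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By \eqref{Lam} and \eqref{P}, solutions with bounded energy are bounded in $H_0^1(\Omega)$. So the compactness statement follows from Proposition \ref{Pcomp}.

Fix $k\ge2$. By Lemma \ref{Ltest}, there are $\psi_1,\dots,\psi_k$ with disjoint supports and a number $E$ such that $\sum_i\cE(\psi_i)<E<ks$. For $a\in\R^k$ put $\psi_a=\sum_ia_i\psi_i$. Choose $R$ so that $\cL_q(\psi_a)\le0$ for $|a|=R$ and all $q$, and let $Q=\{\psi_a:|a|\le R\}$. Let $q<2^*$ be so close to $2^*$ that $\cL_q\le E$ on $Q$.

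A deformation $\sigma$ fixes $0$. It also fixes $\psi_a$ for $|a|=R$, and there $\cG_q(\psi_a)<0$ by \eqref{P}. Hence
\[
O=\{a\in\R^k:|a|<R,\ \Theta_q(\sigma(\psi_a))>0\}
\]
is a bounded symmetric open neighbourhood of $0$, and $\sigma(\psi_a)\in\cN_q$ for $a\in\partial O$. By the Borsuk--Ulam theorem there is $a\in\partial O$ such that $u=\sigma(\psi_a)$ satisfies
\[
T(u)=0,\qquad|u^+|_2=|u^-|_2 .
\]
Lemma \ref{Lwidth} gives $\cL_q(u)\ge c_0k$. Lemma \ref{Lsmall}(c) gives $|u^\pm|_2^2\ge\eta$, if $\eta$ is small in terms of $q$ and $E$.

Proposition \ref{Pmm} now provides a solution $u_q$ of \eqref{pen} with $u_q^\pm\ne0$ and $c_0k\le\cP_q(u_q)\le E+2\eta$. If $\eta$ is small enough, then $E+2\eta\le ks$, and Lemma \ref{Lsmall}(c) applied to $u_q^\pm$ shows that $\mu_\pm=0$. Thus
\[
-\Delta u_q=f_q(u_q),\qquad c_0k\le\cL_q(u_q)\le ks .
\]
These solutions are bounded in $H_0^1(\Omega)$ as $q\to2^*$. By Proposition \ref{Pcomp}, a subsequence converges in $C^1(\overline\Omega)$ to a solution $u_k$ of \eqref{eq} with the same energy bounds. By Lemma \ref{Lsmall}(a), $u_k$ changes sign.
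\end{proof}

\section{Proof of Theorem \ref{T3}}\label{Sect5}

Let $N\in\{4,5\}$, $\Omega=B_1$ and $0<\lambda<\lambda_1(B_1)$. In this section we allow $\theta\in[0,1]$ and write $\cL^{(\theta)}$ for the functional. Put
\[
\gamma_\theta(r)=s-\inf_{u\in H_0^1(B_r)\setminus\{0\}}\max_{t>0}\cL^{(\theta)}(tu),\qquad
\varphi(t)=\cS-\inf_{u\in H_0^1(B_1)\setminus\{0\}}\frac{\|u\|^2-t|u|_2^2}{|u|_{2^*}^2}.
\]
The function $\gamma_\theta$ is nondecreasing on $(0,1]$. The function $\varphi$ is convex and $\varphi(0)=0$. By scaling,
\begin{equation}\label{g0}
\gamma_0(r)=s-\tfrac1N\big(\cS-\varphi(\lambda r^2)\big)^{N/2}.
\end{equation}
We use the following expansion of Frank, K\"onig and Kova\v r\'ik \cite{FKK}. There is $c_N>0$ such that, as $t\to0^+$,
\begin{equation}\label{fkk}
\varphi(t)=(c_5+o(1))\,t^3\quad\text{if }N=5,\qquad\varphi(t)=e^{-(c_4+o(1))/t}\quad\text{if }N=4 .
\end{equation}

\begin{lemma}\label{Lsuper}
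For every small $\lambda>0$ there is $\theta_0>0$ such that, for $0\le\theta<\theta_0$,
\begin{equation}\label{super}
\gamma_\theta(r_1)+\gamma_\theta(r_2)<\gamma_\theta(1)\qquad\text{whenever }0<r_2\le r_1,\quad r_1^N+r_2^N=1 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $r_2\le2^{-1/N}\le r_1$ and $1-r_1\ge r_2^N/N$.

\medskip
{\bf Step 1.} {\it The case $\theta=0$.}
By \eqref{g0} and \eqref{fkk}, for each $\bar r<1$,
\begin{equation}\label{six}
\gamma_0(r)\le(1+o(1))\,r^6\gamma_0(1)\qquad\text{as }\lambda\to0,\ \text{ uniformly for }r\le\bar r .
\end{equation}
By convexity, $\varphi(\lambda r_1^2)\le r_1^2\varphi(\lambda)$. Hence $\gamma_0(1)-\gamma_0(r_1)\ge c\,r_2^N\gamma_0(1)$, with $c$ independent of small $\lambda$. Since $N<6$, this and \eqref{six} give \eqref{super} for $r_2\le r_*$, where $r_*>0$ does not depend on $\lambda$.

If $r_2\ge r_*$, then $r_1\le\bar r:=(1-r_*^N)^{1/N}$ and $r_1^6+r_2^6\le\bar r<1$. So \eqref{six} gives \eqref{super} for small $\lambda$. We now fix such a $\lambda$.

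\medskip
{\bf Step 2.} {\it Three estimates for small $\theta$.}
We have $f(t)t\le\lambda t^2+C|t|^{2^*}$ uniformly in $\theta\in[0,1]$. Thus parts (a) and (b) of Lemma \ref{Lsmall} hold uniformly in $\theta$. The elements of the Nehari sets with energy at most $s+1$ lie in a fixed set $\mathcal K=\{\|u\|\le C,\ |u|_{2^*}\ge c\}$. For $u\in\mathcal K$, the maximum point of $t\mapsto\cL^{(\theta)}(tu)$ lies in a fixed compact subset of $(0,\infty)$. Consequently
\begin{equation}\label{e1}
|\gamma_\theta(r)-\gamma_0(r)|\le C\theta\qquad\text{for }0<r\le1 .
\end{equation}

Next let $\frac12\le r\le1$, and let $u$ be an almost minimizer on the Nehari set of $B_r$. For small $\theta$ its energy is at most $s-\frac12\gamma_0(\frac12)$, so $|u|_2\ge c$. The function $\tilde u(x)=r^{\frac{N-2}2}u(rx)$ belongs to $\mathcal K$, and for bounded $t$
\[
\cL^{(\theta)}(t\tilde u)\le\cL^{(\theta)}(tu)-(r^{-2}-1)\Big(\frac\lambda2t^2|u|_2^2-C\theta\Big).
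\]
Hence, for small $\theta$,
\begin{equation}\label{e2}
\gamma_\theta(1)-\gamma_\theta(r)\ge c\,(1-r)\qquad\text{for }\tfrac12\le r\le1 .
\end{equation}

Finally, for small $r$ we have $F(t)\le\frac{1+r^6}{2^*}|t|^{2^*}+\frac C2|\log r|\,t^2$, uniformly in $\theta\in[0,1]$. By scaling and \eqref{fkk},
\begin{equation}\label{e3}
\gamma_\theta(r)\le s-\tfrac1N(1+r^6)^{-\frac{N-2}2}\big(\cS-\varphi(Cr^2|\log r|)\big)^{N/2}\le Cr^6|\log r|^3 .
\end{equation}

\medskip
{\bf Step 3.} {\it Conclusion.}
By \eqref{e2} and \eqref{e3}, there is $r_{**}>0$ such that \eqref{super} holds for $r_2\le r_{**}$ and all small $\theta$. On the compact range $r_2\ge r_{**}$, it follows from Step 1, the continuity of $\gamma_0$, and \eqref{e1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $u\in\cM$. Choose $r_\pm>0$ with $r_+^N+r_-^N=1$ and $|\{\pm u>0\}|\le|B_{r_\pm}|$. Schwarz symmetrization does not increase $\cE$, so $\cL(u^\pm)\ge s-\gamma_\theta(r_\pm)$. By Lemma \ref{Lsuper},
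\[
\cL(u)\ge2s-\gamma_\theta(r_+)-\gamma_\theta(r_-)>2s-\gamma_\theta(1)=\cC+s .
\]
On the other hand, there are nonnegative functions in $\cN$ with compact support in $\Omega$ and energy arbitrarily close to $\cC$. Applying Lemma \ref{Ltest} in a ball outside the support gives $\cB\le\cC+s$. Thus $\cB=\cC+s$, and $\cB$ is not achieved.
\end{proof}

\end{document}
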